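\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{booktabs}
\usepackage{enumerate}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\ge0}}
\newcommand{\agents}{\mathcal{A}}
\newcommand{\items}{\mathcal{E}}
\newcommand{\fF}{\mathcal{F}}
\newcommand{\mx}{\mathbf{x}}
\newcommand{\my}{\mathbf{y}}
\newcommand{\mz}{\mathbf{z}}
\newcommand{\me}{\mathbf{e}}
\newcommand{\ee}{\mathrm{e}}

\title{Constant Guarantees and Polynomial Inapproximability\\ for the Random Assignment of Chores}
\author{Claude}
\date{Autonomous unpublished manuscript}

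\begin{document}
\maketitle

\begin{abstract}
Every matching market with chores has a lottery that is envy-free and Pareto efficient, but finding one is PPAD-hard. Garg, Tr\"obst, and Vazirani asked whether the two properties can be approximated in polynomial time. The best guarantee so far, due to Garg, Tao, and V\'egh, is that of the probabilistic serial mechanism, which loses a factor $n$ in efficiency.

We show that constant factors are achievable. For all $\alpha,\beta>1$ with $1/\alpha+1/\beta=1$, one linear program yields an allocation that is $\alpha$-envy-free and $\beta$-approximately Pareto efficient.

Our main result is that the loss in efficiency cannot be removed, even at the price of polynomially large envy. For every $\varepsilon>0$, it is PPAD-complete to find a Pareto-efficient allocation that is $n^{1/6-\varepsilon}$-envy-free. This separates chores from goods, where envy $2+\varepsilon$ is attainable. Conversely, we compute a Pareto-efficient and $n$-envy-free allocation in polynomial time. The reduction is robust: under the PCP-for-PPAD conjecture, the best efficiency factor attainable in polynomial time with envy $\alpha\ge 2$ is $1+\alpha^{-\Theta(1)}$. Under the same conjecture it rules out an approximation scheme for envy-free and efficient lotteries over goods, answering a question of Braverman, Liu, Xue, and Zhou.
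\end{abstract}

\section{Introduction}
We study how to assign indivisible chores to agents, one chore each, when lotteries are allowed and payments are not. There is a set $\agents$ of $n$ agents and a set $\items$ of $n$ chores, and agent $i$ has disutility $d_{ij}\ge0$ for chore $j$. An \emph{allocation} is a doubly stochastic matrix $\mx\in\Rp^{\agents\times\items}$. By the Birkhoff--von Neumann theorem, it describes a lottery over perfect matchings. The row $\mx_k$ is the \emph{bundle} of agent $k$, and agent $i$ evaluates it by $d_i(\mx_k)=\sum_j d_{ij}x_{kj}$.

For $\alpha\ge1$, an allocation $\mx$ is \emph{$\alpha$-envy-free} if $d_i(\mx_i)\le\alpha\, d_i(\mx_k)$ for all agents $i,k$. For $\beta\ge1$, it is \emph{$\beta$-Pareto efficient} if no allocation $\my$ has $\beta\, d_i(\my_i)\le d_i(\mx_i)$ for every $i$, with at least one inequality strict. The second notion is due to Immorlica, Lucier, Weyl, and Mollner~\cite{ILWM17}, and we use its version for chores from~\cite{GTVe25}. The values $\alpha=1$ and $\beta=1$ give envy-freeness and Pareto efficiency.

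The pseudo-market of Hylland and Zeckhauser (HZ)~\cite{HZ79} shows that $\alpha=\beta=1$ is always feasible. Tr\"obst and Vazirani~\cite{TV24} proved that finding such an allocation is PPAD-hard. Both facts are unaffected by adding a constant to all utilities, so they hold for goods and for chores. Multiplicative approximations are affected, and here the two settings have been understood to very different degrees.

For goods, either property can be kept exact at a constant loss in the other. Maximizing Nash welfare is Pareto efficient and $2$-envy-free~\cite{TV24}. Maximizing it over the envy-free allocations is $\ee^{1/\ee}$-Pareto efficient, as shown by Garg, Tao, and V\'egh~\cite{GTVe25}.

For chores, Garg, Tr\"obst, and Vazirani~\cite{GTVa25} found that the natural analogues of Nash welfare produce unbounded envy. They asked whether any polynomial-time algorithm is approximately fair and efficient. The only answer we know of is in~\cite{GTVe25}: with positive disutilities, the probabilistic serial (PS) mechanism of Bogomolnaia and Moulin~\cite{BM01} is envy-free and $n$-Pareto efficient, and the order $n$ is tight for PS. Table~\ref{tab:results} places our results next to this bound.

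\begin{table}[ht]
\centering
\begin{tabular}{@{}llll@{}}
\toprule
\textbf{Envy} & \textbf{Efficiency} & \textbf{Complexity} & \textbf{Reference}\\ \midrule
$1$ & $n$ & polynomial (positive disutilities) & \cite{GTVe25}\\
any $\alpha>1$ & $1+1/(\alpha-1)$ & polynomial & Theorem~\ref{thm:constant}\\
$n$ & $1$ & polynomial & Theorem~\ref{thm:linear}\\ \midrule
$1$ & $1$ & PPAD-complete & \cite{TV24,CHR24}\\
$n^{1/6-\varepsilon}$ & $1+n^{-3}$ & PPAD-complete & Theorem~\ref{thm:hard}\\
fixed $\alpha\ge2$ & $1+c\,\alpha^{-15}$ & PPAD-complete under PCP for PPAD & Theorem~\ref{thm:pcp}\\ \bottomrule
\end{tabular}
\caption{Approximately envy-free and efficient random assignment of chores.}
\label{tab:results}
\end{table}

\subsection{Constant-factor guarantees for chores}
Our first theorem answers the question of~\cite{GTVa25} with constant factors.

\begin{theorem}\label{thm:constant}
For every rational $\alpha>1$, an $\alpha$-envy-free and $\frac{\alpha}{\alpha-1}$-Pareto efficient allocation of chores can be computed in polynomial time.
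\end{theorem}

For example, both factors can be made $2$. Alternatively, allowing envy $1+\varepsilon$ reduces the factor $n$ of PS to $1+1/\varepsilon$. The theorem permits zero disutilities, for which PS has no finite guarantee, and it extends to the polymatroid constraints of Fujishige, Sano, and Zhan~\cite{FSZ18}.

The algorithm is short. It computes the egalitarian allocation, which reduces all disutilities by the largest common factor relative to equal division, and it mixes in a small share of equal division. This share puts a floor under the disutility of every bundle, and the floor bounds the envy.

\subsection{The cost of exact efficiency}
Theorem~\ref{thm:constant} gives up some efficiency for every finite $\alpha$. What~\cite{GTVa25} looked for was a counterpart of the Nash welfare solution, that is, an exactly efficient allocation with constant envy. Our main result shows that no such counterpart is computable in polynomial time unless all of PPAD is.

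\begin{theorem}\label{thm:hard}
For every fixed $\varepsilon\in(0,1/6)$, it is PPAD-complete to find an allocation of chores that is $n^{1/6-\varepsilon}$-envy-free and Pareto efficient. The same holds if the allocation only has to be $(1+n^{-3})$-Pareto efficient.
\end{theorem}

The theorem is unconditional, and it holds for positive disutilities as well (Remark~\ref{rem:positive}). We complement it with what is, to our knowledge, the first polynomial-time algorithm that combines exact efficiency with bounded envy.

\begin{theorem}\label{thm:linear}
A Pareto-efficient and $n$-envy-free allocation of chores can be computed in polynomial time.
\end{theorem}

Thus, the envy that exact efficiency requires of a polynomial-time algorithm is $n^{\Theta(1)}$ for chores, while it is constant for goods.

The same reduction applies to constant factors. Here we use the \emph{PCP-for-PPAD conjecture} of Babichenko, Papadimitriou, and Rubinstein~\cite{BPR16}, stated in Section~\ref{sec:hard-prelim}. A proof of it was recently announced~\cite{Ope26}; we keep it as an explicit hypothesis.

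\begin{theorem}\label{thm:pcp}
Assume the PCP-for-PPAD conjecture. There is a constant $c>0$ such that, for every fixed integer $\alpha\ge2$, it is PPAD-complete to find an $\alpha$-envy-free and $(1+c\,\alpha^{-15})$-Pareto efficient allocation of chores.
\end{theorem}

The efficiency loss $1/(\alpha-1)$ in Theorem~\ref{thm:constant} is therefore optimal up to the exponent of $\alpha$.

\paragraph{The reduction}
Efficiency supplies prices that support the allocation. The hardness proof in~\cite{TV24} then forces all budgets to be nearly equal, by passing envy-freeness along a long sequence of similar agents. That route is closed to us, because each step of the sequence could lose a factor $\alpha$. We never recover equal budgets, and we compare bundles only along paths of length at most two.

Envy is used in two ways. The first does not depend on the size of $\alpha$: an agent with positive disutility forces every other bundle to contain something she dislikes. This ties the welfare weights of the agents to the prices, so that efficiency carries out sharp comparisons between prices. The second use is quantitative, and we absorb its factors of $\alpha$ into the sizes of groups of agents. It decides whether a certain group does all of a certain chore or only a small part of it, which in turn sets the price of that chore.

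\paragraph{What remains open}
We do not determine the best exponent in Theorem~\ref{thm:hard}, which lies between $1/6$ and $1$. Nor do we improve the factor $n$ of~\cite{GTVe25} when envy-freeness must hold exactly. For that case, Theorem~\ref{thm:pcp} only excludes efficiency factors close to $1$.

\subsection{Consequences for goods}
Braverman, Liu, Xue, and Zhou~\cite[Section~1.3]{BLXZ26} asked whether envy-freeness and efficiency for goods stay PPAD-hard under a constant additive error. In their formulation, envy is at most $\varepsilon$, and no Pareto improvement raises total utility by $\varepsilon n$. We obtain hardness under an even weaker efficiency requirement. Allocations are again doubly stochastic, and $u_i(\mx_k)=\sum_j u_{ij}x_{kj}$.

\begin{theorem}\label{thm:goods}
Assume the PCP-for-PPAD conjecture. There is a constant $\varepsilon>0$ for which the following is PPAD-hard. Given utilities $u_{ij}\in[0,1]$, find an allocation $\mx$ such that $u_i(\mx_k)\le u_i(\mx_i)+\varepsilon$ for all $i,k$, and no allocation $\my$ has $u_i(\my_i)>u_i(\mx_i)+\varepsilon$ for all $i$.
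\end{theorem}

Since utilities are at most $1$, these conditions also follow from the multiplicative versions of envy-freeness and efficiency with factor $1+\varepsilon$. Hence, for lotteries over perfect matchings, the constant-factor guarantees for goods in~\cite{TV24,GTVe25} cannot be turned into an approximation scheme.

\subsection{Further related literature}
Chen, Chen, Peng, and Yannakakis~\cite{CCPY22} proved that HZ equilibria are PPAD-hard to compute with inverse-polynomial error. Under PCP for PPAD, hardness extends to some constant additive error~\cite{BLXZ26}, even with three utility values~\cite{PSTV26}. Liu, Tao, and Yan~\cite{LTY26} showed that exact equilibria are FIXP-complete, and gave an algorithm with additive error about $0.076$. These results concern equilibria with equal budgets, and their errors are additive. An additive guarantee gives no multiplicative one for chores, where disutilities can be close to zero.

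Without matching constraints, approximate competitive equilibria for chores can be computed in polynomial time~\cite{BCM22}. The polynomial gap in Theorem~\ref{thm:hard} is thus caused by the matching constraints.

Several of our ingredients are classical or borrowed. The egalitarian allocation goes back to Kalai and Smorodinsky~\cite{KS75} and Pazner and Schmeidler~\cite{PS78}; it was studied for chores in~\cite{BMSY16}. Theorem~\ref{thm:linear} starts from the extension of PS to weak preferences by Katta and Sethuraman~\cite{KS06}. Our reduction encodes values in prices as in~\cite{CCPY22}, and extracts prices from an efficient allocation as in~\cite{TV24}. Its source is the \textsc{Pure-Circuit} problem~\cite{DFHM24}, which we rewrite in the style of the threshold games of~\cite{PP21}. Discarding the few gadgets that carry much of the error is the usual way to apply PCP for PPAD~\cite{BLXZ26,DFHM26,PSTV26}.

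\section{Polynomial-time guarantees for chores}
\subsection{Model and preliminaries}
We prove Theorem~\ref{thm:constant} in a more general model. Let $\fF\subseteq\Rp^{\agents\times\items}$ be a compact convex set of feasible allocations, and let Pareto efficiency refer to alternatives in $\fF$. We assume that $\fF$ contains an \emph{equal division}, meaning an allocation in which all agents receive the same bundle $\me$.

For doubly stochastic matrices, $\me=(1/n,\dots,1/n)$. The model also covers a surplus of chores, as well as the submodular model of~\cite{FSZ18}, in which each bundle has total size one and $\sum_i\mx_i$ lies in a given polymatroid. In these cases the average of the bundles of any feasible allocation can serve as $\me$. Linear programs over $\fF$ are then solvable in polynomial time, using the ellipsoid method for polymatroids~\cite{GLS88}.

\subsection{Mixing the egalitarian allocation with equal division}

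\begin{algorithm}[ht]
\caption{Egalitarian allocation with a common share}\label{alg:mix}
\KwIn{Disutilities $d$, a feasible set $\fF$ with equal division $\me$, and $\alpha>1$.}
\KwOut{An $\alpha$-envy-free and $\frac{\alpha}{\alpha-1}$-Pareto efficient allocation.}
Find $\my\in\fF$ and the least $\kappa\ge0$ such that $d_i(\my_i)\le\kappa\, d_i(\me)$ for all $i\in\agents$\;
$\lambda\gets\kappa/(\kappa+\alpha-1)$\;
\Return{$\mx$ with $\mx_i=\lambda\,\me+(1-\lambda)\,\my_i$ for all $i\in\agents$}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:constant}]
The first line of Algorithm~\ref{alg:mix} is a linear program, and it is feasible with $\kappa=1$. The output lies in $\fF$ by convexity. If $\kappa=0$, then every agent has disutility zero, so $\mx$ is envy-free and Pareto efficient.

Let $\kappa>0$. Then $0<\lambda<1$ and $(1-\lambda)\kappa=(\alpha-1)\lambda$. For all agents $i$ and $k$,
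\[
d_i(\mx_i)\le\big(\lambda+(1-\lambda)\kappa\big)\,d_i(\me)=\alpha\lambda\, d_i(\me)
\qquad\text{and}\qquad
d_i(\mx_k)\ge\lambda\, d_i(\me)\,.
\]
Hence $\mx$ is $\alpha$-envy-free. Suppose that some $\mz\in\fF$ satisfies $\frac{\alpha}{\alpha-1}\,d_i(\mz_i)\le d_i(\mx_i)$ for all $i$. Then
\[
d_i(\mz_i)\le(\alpha-1)\lambda\, d_i(\me)=(1-\lambda)\kappa\, d_i(\me)\qquad\forall i\in\agents\,,
\]
which contradicts the minimality of $\kappa$.
\end{proof}

\begin{remark}
Since $\kappa\le1$, we have $\alpha\lambda\le1$. The output is therefore also exactly proportional: $d_i(\mx_i)\le d_i(\me)$ for every $i$.
\end{remark}

\subsection{Pareto-efficient allocations with envy at most \texorpdfstring{$n$}{n}}
From here on, allocations are doubly stochastic. To keep exact efficiency, we replace the common share of all chores by a share of the chores that an eating process finishes last. The next lemma describes the output of the algorithm of Katta and Sethuraman~\cite{KS06}. We include a proof in Appendix~\ref{sec:eps}.

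\begin{lemma}\label{lem:eps}
One can compute in polynomial time a nonempty set $B\subseteq\items$ and an allocation $\mx^0$ such that, with $b_i=\min_{j\in B}d_{ij}$:
\begin{enumerate}[(i)]
\item if $x^0_{ij}>0$, then either $j\in B$ and $d_{ij}=b_i$, or $j\notin B$ and $d_{ij}<b_i$;
\item every agent holds a positive amount of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Take $B$ and $\mx^0$ from Lemma~\ref{lem:eps}. By (ii) and the Birkhoff--von Neumann theorem, for each agent $k$ the support of $\mx^0$ contains a perfect matching that gives $k$ a chore in $B$. Let $\mx^1$ be the average of these $n$ matchings. It satisfies (i), and every agent holds at least $1/n$ of $B$.

We keep the columns of $\mx^1$ in $B$ and reassign the others. Put $g_{ij}=b_i-d_{ij}$ and $E=\{(i,j): j\notin B,\ g_{ij}>0\}$. Among the nonnegative matrices supported on $E$ with the same row and column sums as the restriction of $\mx^1$ to $E$, choose one that maximizes $\sum_{(i,j)\in E}x_{ij}\ln g_{ij}$. Together with the columns in $B$, it forms an allocation $\mx$. All row and column sums are multiples of $1/n$, so this is an assignment problem of polynomial size. The Hungarian method solves it exactly when sums of logarithms are represented by products of rationals.

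By exponentiating an optimal dual solution, we obtain numbers $w_i>0$ for $i\in\agents$ and $r_j>0$ for $j\notin B$ such that $w_ig_{ij}\le r_j$ on $E$, with equality where $x_{ij}>0$. Set $r_j=0$ for $j\in B$. Outside $E$ we have $g_{ij}\le0$, and on the support of $\mx$ within $B$ we have $g_{ij}=0$. Thus $w_ig_{ij}\le r_j$ for all pairs, with equality on the support of $\mx$. For every allocation $\my$,
\[
\sum_i w_i\big(b_i-d_i(\my_i)\big)=\sum_{i,j}w_ig_{ij}y_{ij}\le\sum_j r_j=\sum_i w_i\big(b_i-d_i(\mx_i)\big)\,.
\]
So $\mx$ minimizes a positively weighted sum of disutilities, and it is Pareto efficient.

Finally, $d_i(\mx_i)\le b_i$ because $\mx$ satisfies (i). Every bundle contains at least $1/n$ of $B$, so $d_i(\mx_k)\ge b_i/n$ for all $k$.
\end{proof}

\section{Hardness of efficient allocations with bounded envy}\label{sec:hard}
\subsection{Model and preliminaries}\label{sec:hard-prelim}
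A \textsc{Pure-Circuit} instance consists of variables and gates, where each variable is the output of exactly one gate. One has to assign values in $\{0,1,\bot\}$ to the variables. There are two kinds of gates, each on three distinct variables.
\begin{itemize}
\item A \textsf{NAND} gate has two inputs and one output. If both inputs are $1$, the output must be $0$. If some input is $0$, the output must be $1$.
\item A \textsf{PURIFY} gate has one input and two outputs. At least one output must be in $\{0,1\}$. If the input is in $\{0,1\}$, both outputs must equal it.
\end{itemize}
Satisfying all gates is PPAD-complete, even when each variable is the input of exactly one gate~\cite{DFHM24}; see \cite[Section~2.2]{DFHM26} for this formulation. By \cite[Theorem~2.2]{DFHM26}, the PCP-for-PPAD conjecture is equivalent to the following statement: for some constant $\delta_0>0$, it is PPAD-hard to satisfy a $1-\delta_0$ fraction of the gates of such an instance.

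It is convenient to work with a single kind of constraint.

\begin{definition}[Threshold circuit]
A \emph{threshold circuit} has $N$ nodes. Each node $v$ has a set $I(v)$ of one or two input nodes and a threshold $t_v\in\{2,3\}$. Each node is an input of at most two nodes. Given real values $(z_v)$, write $\bar z_v=\max_{u\in I(v)}z_u$. The node $v$ is \emph{satisfied} if
\[
\bar z_v\le t_v-\tfrac12\ \Longrightarrow\ z_v\ge\tfrac72
\qquad\text{and}\qquad
\bar z_v\ge t_v+\tfrac12\ \Longrightarrow\ z_v\le\tfrac32\,.
\]
\end{definition}

\begin{lemma}\label{lem:threshold}
Satisfying all nodes of a threshold circuit is PPAD-hard. Under the PCP-for-PPAD conjecture, there is a constant $\delta>0$ for which it is PPAD-hard to violate fewer than $\delta N$ nodes.
\end{lemma}
\begin{proof}
Each variable of a \textsc{Pure-Circuit} instance becomes a node of threshold $2$. We read $z_v\ge7/2$ as $0$, read $z_v\le3/2$ as $1$, and read all other values as $\bot$. The output of a \textsf{NAND} gate takes the two inputs of the gate as its inputs. If this node is satisfied, so is the gate.

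For a \textsf{PURIFY} gate with input $u$ and outputs $v,w$, add nodes $v'$ and $w'$ with input $u$ and thresholds $2$ and $3$, respectively. Let $I(v)=\{v'\}$ and $I(w)=\{w'\}$, and suppose these four nodes are satisfied. Then $v$ reads $0$ if $z_u\ge5/2$, and it reads $1$ if $z_u\le3/2$. Likewise, $w$ reads $0$ if $z_u\ge7/2$, and it reads $1$ if $z_u\le5/2$. Hence the gate is satisfied.

Each gate owns at most four nodes, and each violated gate owns a violated node. So $\delta=\delta_0/4$ works.
\end{proof}

All our hardness results come from the following statement, which we prove in Sections~\ref{sec:market}--\ref{sec:gates}.

\begin{proposition}\label{prop:main}
There is an absolute constant $c_0>0$ with the following property. Given a threshold circuit with $N$ nodes and an integer $\alpha\ge2$, one can construct, in time polynomial in $N$ and $\alpha$, a market with $n=\Theta(\alpha^6N)$ agents and disutilities in $[0,1]$. For every rational $\delta\in(0,1]$, any $\alpha$-envy-free and $(1+c_0\delta\alpha^{-15})$-Pareto efficient allocation of this market can be converted in polynomial time into values that violate fewer than $\delta N$ nodes.
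\end{proposition}

\subsection{The market}\label{sec:market}
We use the parameters
\[
\theta=\frac1{1000\alpha}\,,\qquad q=\frac{12\alpha}{\theta}\,,\qquad \eta=\frac1{48q\alpha^2}\,,\qquad K=\frac{4qN}{\eta}\,,
\]
and, in the analysis only,
\[
\xi=\frac{\eta}{10}\,,\qquad \tau=\frac{\eta}{8\alpha}\,,\qquad \gamma=\frac{\delta\tau\xi N}{40K}\,.
\]
The numbers $q=\Theta(\alpha^2)$ and $K=\Theta(\alpha^6N)$ are integers, and $\gamma=c_0\delta\alpha^{-15}$ for an absolute constant $c_0$. We have $\theta\le1/2000$, $\eta\le\theta/1000$, and $\gamma\le\tau/5$.

\paragraph{Chores}
The chores come in \emph{classes} of identical copies. Each node $v$ owns three classes: $X_v$ with $5$ chores, $Y_v$ with $q+3$ chores, and $V_v$ with one chore. There are also two global classes. The class $G$ has $2(q+13)N$ chores, and the class $H$ has as many as are needed to make the numbers of chores and agents equal. We call $G$ and the classes $V_v$ \emph{heavy}, and the other classes \emph{light}. From now on $j$ ranges over classes, and $x_{ij}$ is the total amount of class $j$ that agent $i$ holds.

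\paragraph{Agents}
There are $K$ \emph{workers}. In addition, each node $v$ owns $q+13$ agents of five types. Table~\ref{tab:market} gives the disutilities. All entries that it does not list are equal to $1$.

\begin{table}[ht]
\centering
\begin{tabular}{@{}lclcl@{}}
\toprule
\textbf{Type} & \textbf{Number} & \textbf{Disutility $0$ on} & \textbf{On $H$} & \textbf{Other entries below $1$}\\ \midrule
worker & $K$ & all $X_u$ and $Y_u$ & $0$ & \\
bidder of $v$ & $6$ & $X_v$ & $\theta$ & $1/4$ on $V_u$ for $u\in I(v)$\\
relay of $v$ & $5$ & $X_v$ & $4\theta$ & $t_v\theta$ on $Y_v$\\
pusher of $v$ & $1$ & $Y_v$ & $\theta/4$ & \\
limiter of $v$ & $1$ & $Y_v$ & $\eta$ & \\
contractor of $v$ & $q$ & $Y_v$ & $5\theta$ & $1/4$ on $V_v$\\ \bottomrule
\end{tabular}
\caption{The agents of the market.}
\label{tab:market}
\end{table}

Thus $n=K+(q+13)N\le2K$. The number of chores outside $H$ is $(3q+35)N\le4qN=\eta K$, so $H$ is nonempty. Every agent has disutility $1$ on $G$, at least $1/4$ on each heavy class, and at most $5\theta$ on $H$.

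The value of node $v$ will be four times the price of $V_v$, where a price is a payment for doing a chore. The welfare weight of a bidder follows the largest input price, and it determines whether the bidders win $X_v$ from the relays. If they do not, then $Y_v$ is in surplus and the limiter holds it almost exclusively. The contractors would envy her unless they do very little work. Others must then do part of $V_v$, and its price is high. If the bidders do win, the relays move to $Y_v$ and threaten to displace the pusher. Her envy would require more work from the contractors than $V_v$ provides. They must then accept other heavy chores, and the price of $V_v$ is low.

\subsection{From allocations to prices}
Fix an $\alpha$-envy-free and $(1+\gamma)$-Pareto efficient allocation $\mx$. We first record what envy-freeness alone implies.

\begin{lemma}\label{lem:envy}
\begin{enumerate}[(i)]
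\item Every agent $i$ satisfies $d_i(\mx_i)\le\alpha(d_{iH}+\eta)$.
\item The workers together hold at least $qN$ of $G$ and at least $qN$ of $H$.
\item Every agent holds at least $2\tau$ and at most $0.024$ of heavy chores.
\end{enumerate}
\end{lemma}
\begin{proof}
Only $\eta K$ chores can lie outside $H$. Hence some worker $k$ holds at most $\eta$ outside $H$. Then $d_i(\mx_k)\le d_{iH}+\eta$, which gives (i). The workers also hold at least $K-\eta K\ge qN$ of $H$. The other agents number $(q+13)N$, so they hold at most half of $G$. This proves (ii).

A worker's disutility for a bundle equals the amount of heavy chores in it. By (ii), some worker has disutility at least $qN/K=\eta/4$. So every bundle contains at least $\eta/(4\alpha)=2\tau$ of heavy chores. By (i), it contains at most $4\alpha(5\theta+\eta)\le24\alpha\theta=0.024$ of them.
\end{proof}

Given weights $w_i\ge0$ and prices $p_j\in\R$, define the \emph{payoff} of class $j$ to agent $i$, her best payoff, and the \emph{slack} of the pair $(i,j)$ by
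\[
\pi_{ij}=p_j-w_id_{ij}\,,\qquad \sigma_i=\max_j\pi_{ij}\,,\qquad s_{ij}=\sigma_i-\pi_{ij}\ge0\,.
\]

\begin{lemma}\label{lem:prices}
One can compute in polynomial time weights and prices such that $p_H=0$, the largest price of a heavy class is $1$, and $\sum_{i,j}x_{ij}s_{ij}\le10\gamma n$.
\end{lemma}
\begin{proof}
No allocation $\my$ has $(1+\gamma)d_i(\my_i)<d_i(\mx_i)$ for all $i$. By the minimax theorem, there are weights $w\ge0$ with $\sum_iw_i=1$ such that
\[
D\coloneqq\sum_iw_id_i(\mx_i)\le(1+\gamma)\min_{\my}\sum_iw_id_i(\my_i)\,.
\]
Let $|j|$ be the size of class $j$. By linear programming duality, the minimum equals $\Psi\coloneqq\sum_j|j|\,p_j-\sum_i\sigma_i$ for suitable prices. The conditions $\sigma_i\ge p_j-w_id_{ij}$ and $D\le(1+\gamma)\Psi$ are linear in $(w,p,\sigma)$. We find a solution by linear programming, and then lower each $\sigma_i$ to the best payoff of $i$. The total slack is $D-\Psi\ge0$. As $D\le1$, we obtain
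\[
\sum_{i,j}x_{ij}s_{ij}=D-\Psi\le\gamma\Psi\le\gamma D\le\gamma\,.
\]

Shift all prices so that $p_H=0$, which does not change the slacks. Let $p^*$ be the largest price of a heavy class. For every agent $i$ and heavy class $j$,
\[
s_{ij}\ge\pi_{iH}-\pi_{ij}\ge-5\theta w_i-p^*+w_i/4\ge w_i/5-p^*\,.
\]
Slacks are nonnegative, so Lemma~\ref{lem:envy}(iii) gives $\sum_jx_{ij}s_{ij}\ge2\tau(w_i/5-p^*)$. Summing over the agents yields $\gamma\ge2\tau(1/5-np^*)$. Since $\gamma\le\tau/5$, it follows that $p^*\ge1/(10n)$. Dividing all weights and prices by $p^*$ completes the proof.
\end{proof}

Fix these weights and prices, and define the values
\[
z_v\coloneqq4\,p_{V_v}\le4\,.
\]
We say that agent $i$ is \emph{tight} at class $j$ if $s_{ij}\le\xi$. Otherwise, the amount $x_{ij}$ is \emph{loose}. By Lemma~\ref{lem:prices}, the total loose amount is at most $10\gamma n/\xi\le\delta\tau N/2$.

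This is less than $qN$. By Lemma~\ref{lem:envy}(ii), some worker is tight at $G$ and some worker is tight at $H$. Workers are indifferent among the heavy classes, and also among the light classes. Therefore
\begin{equation}\label{eq:prices}
p_G\ge1-\xi\,,\qquad p_j\le1\ \text{ for heavy } j\,,\qquad p_j\le\xi\ \text{ for light } j\,.
\end{equation}
Comparing a light class with $G$ now shows the following, for every agent $i$:
\begin{equation}\label{eq:light}
\text{if $j$ is light and $d_{ij}=1$, then $i$ is not tight at $j$.}
\end{equation}

Call a node $v$ \emph{clean} if the loose amounts that are held by agents of $v$ or lie in classes of $v$ add up to at most $\tau$. Each pair $(i,j)$ is counted for at most two nodes, so fewer than $\delta N$ nodes fail to be clean. To prove Proposition~\ref{prop:main}, it remains to show that every clean node is satisfied.

\subsection{Clean nodes are satisfied}\label{sec:gates}
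Fix a clean node $v$, and write $X,Y,V,t,\bar z$ for $X_v,Y_v,V_v,t_v,\bar z_v$. Bidders, relays, and so on are those of $v$ unless stated otherwise. We use cleanness in the following form. Any amount larger than $\tau$ that is held by agents of $v$, or that lies in classes of $v$, involves a tight pair.

\begin{lemma}\label{lem:weights}
Every agent $i$ of $v$ has $\sigma_i\le2\xi$ and $w_i\ge0.99$. The relays, the pusher, and the limiter have $w_i\le1.01$. The bidders have $|w_i-\max\{1,\bar z\}|\le0.01$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:envy}(iii), agent $i$ holds more than $\tau$ of light chores and more than $\tau$ of heavy chores. So she is tight at some light class and at some heavy class $j$.

Tightness at the light class and \eqref{eq:prices} give $\sigma_i\le2\xi$. From $\pi_{iG}\le\sigma_i$ we then get $w_i\ge1-3\xi$. For a bidder and $u\in I(v)$, the inequality $\pi_{iV_u}\le\sigma_i$ gives in addition $w_i\ge z_u-8\xi$.

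Tightness at $j$ gives $\pi_{ij}\ge\pi_{iH}-\xi$, that is,
\[
w_i\le\frac{p_j+\xi}{d_{ij}-d_{iH}}\,.
\]
For the relays, the pusher, and the limiter, this is at most $(1+\xi)/(1-4\theta)$. For a bidder, it is at most $(\max\{1,\bar z\}+4\xi)/(1-4\theta)$. The claims follow from $\theta\le1/2000$ and $\bar z\le4$.
\end{proof}

\begin{lemma}\label{lem:noH}
No contractor is tight at $H$.
\end{lemma}
\begin{proof}
At least $3$ units of $Y$ are held by agents other than the contractors, so one such agent $i$ is tight at $Y$. By \eqref{eq:light}, she is a worker, a relay, the pusher, or the limiter. In each case $\pi_{iH}\ge-4.04\,\theta$, and thus
\[
p_Y\ge\pi_{iY}\ge\pi_{iH}-\xi\ge-4.1\,\theta\,.
\]
A contractor has payoff $p_Y$ at $Y$ and payoff at most $-4.95\,\theta$ at $H$. The difference exceeds $\xi$.
\end{proof}

The next two lemmas verify the two implications in the definition of a satisfied node.

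\begin{lemma}\label{lem:off}
If $\bar z\le t-1/2$, then $z_v\ge7/2$.
\end{lemma}
\begin{proof}
Since $t\ge2$, Lemma~\ref{lem:weights} shows that every bidder has weight at most $t-0.49$.

We first claim that no relay is tight at $Y$. If a relay $i$ were, then
\[
p_X=\pi_{iX}\le\pi_{iY}+\xi\le2\xi-0.99\,t\theta\le-(t-0.04)\,\theta\,.
\]
At $H$, bidders have payoff at least $-(t-0.49)\theta$ and workers have payoff $0$. So neither would be tight at $X$. By \eqref{eq:light}, only relays could be tight at $X$, and the five relays would hold at least $5-\tau$ of it. This is impossible, because each of them holds at least $2\tau$ of heavy chores.

The contractors, the pusher, and the limiter hold at most $q+2$ of the $q+3$ units of $Y$. Hence some other agent is tight at $Y$. By the claim and \eqref{eq:light}, she is a worker. Her payoff at $H$ is $0$, so $p_Y\ge-\xi$.

The limiter's payoff at $H$ is at most $-0.99\,\eta<-2\xi$. She is therefore not tight at $H$, and she holds at most $\tau$ of it. Every class other than $Y$ and $H$ costs her $1$, and her disutility is at most $2\alpha\eta$ by Lemma~\ref{lem:envy}(i). So she holds at most $2\alpha\eta+\tau\le3\alpha\eta$ outside $Y$.

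Consequently, a contractor has disutility at most $3\alpha\eta$ for the limiter's bundle, and at most $3\alpha^2\eta$ for her own. The contractors together thus hold at most $12q\alpha^2\eta=1/4$ of $V$.

The only other agents with disutility below $1$ on $V$ are the bidders of the nodes that have $v$ as an input. There are at most $12$ of them, and by Lemma~\ref{lem:envy}(iii) they hold at most $12\cdot0.024<0.3$ of $V$. So more than $\tau$ of $V$ is held by agents with disutility $1$ on both $V$ and $G$. One of them is tight at $V$, which gives $p_V\ge p_G-\xi\ge1-2\xi$. Hence $z_v\ge7/2$.
\end{proof}

\begin{lemma}\label{lem:on}
If $\bar z\ge t+1/2$, then $z_v\le3/2$.
\end{lemma}
\begin{proof}
Suppose that $p_V>3/8$. We will show that more than $q+3$ units of $Y$ are allocated.

\emph{Contractors.} If a contractor $i$ were tight at a heavy class other than $V$, then $\sigma_i\le1-w_i+\xi$. Together with $\pi_{iV}\le\sigma_i\le2\xi$, this would give
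\[
p_V\le\sigma_i+\frac{w_i}4\le\frac{1+\xi}4+\frac{3\sigma_i}4<\frac38\,.
\]
By Lemma~\ref{lem:noH} and \eqref{eq:light}, contractors can therefore be tight only at $Y$ and $V$. In total they hold at most $1+\tau$ outside $Y$.

\emph{The pusher.} Some contractor holds at most $2/q$ outside $Y$, so the pusher's own disutility is at most $2\alpha/q=\theta/6$. Every class other than $Y$ costs her at least $\theta/4$. She thus holds at least $1/3$ of $Y$ and is tight there. Comparing with $H$, we get
\begin{equation}\label{eq:pY}
p_Y\ge-1.01\,\theta/4-\xi\ge-0.26\,\theta\,.
\end{equation}

\emph{Bidders.} The six bidders hold at most $5$ of $X$ and at most $6\cdot0.024$ of heavy chores. So they hold more than $\tau$ of other light classes. By \eqref{eq:light}, some bidder is tight at $H$. Her weight is at least $t+0.49$ by Lemma~\ref{lem:weights}, and hence
\begin{equation}\label{eq:pX}
p_X\le-(t+0.49)\,\theta+\xi\le-(t+0.48)\,\theta\,.
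\end{equation}

\emph{Relays.} Recall that $t\le3$. By \eqref{eq:pY}, a relay's payoff at $Y$ is at least
\[
-0.26\,\theta-1.01\,t\theta\ge-(t+0.29)\,\theta\,.
\]
By \eqref{eq:pX}, her payoff at $X$ is at most $-(t+0.48)\theta$. Her payoff at $H$ is at most $-3.96\,\theta\le-(t+0.96)\theta$. Thus $Y$ is the only light class at which a relay can be tight. The relays therefore hold at least $5-5\cdot0.024-\tau>4.8$ of $Y$.

The contractors hold at least $q-1-\tau$ of $Y$. The total exceeds $q+3$, a contradiction.
\end{proof}

Lemmas~\ref{lem:off} and~\ref{lem:on} show that every clean node is satisfied. This completes the proof of Proposition~\ref{prop:main}.

\subsection{Proofs of the hardness theorems}
Finding an envy-free and Pareto-efficient allocation is in PPAD~\cite{CHR24}; the result for goods applies after a shift of the utilities. Such an allocation is $\alpha$-envy-free and $\beta$-Pareto efficient for all $\alpha,\beta\ge1$. This gives membership in PPAD in Theorems~\ref{thm:hard} and~\ref{thm:pcp}.

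\begin{proof}[Proof of Theorem~\ref{thm:hard}]
Apply Proposition~\ref{prop:main} with $\delta=1/N$ and $\alpha=N^k$, where $k$ is a constant and $N\ge2$. Then $n=\Theta(N^{6k+1})$ and $1/\gamma=\Theta(N^{15k+1})$, with absolute implied constants. If $k$ is large enough in terms of $\varepsilon$, we have $n^{1/6-\varepsilon}\le\alpha$ and $n^{-3}\le\gamma$. An $n^{1/6-\varepsilon}$-envy-free and $(1+n^{-3})$-Pareto efficient allocation then yields values that violate no node. By Lemma~\ref{lem:threshold}, finding such an allocation is PPAD-hard. A Pareto-efficient allocation is in particular $(1+n^{-3})$-Pareto efficient.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pcp}]
Apply Proposition~\ref{prop:main} with the constant $\delta$ of Lemma~\ref{lem:threshold}, and set $c=c_0\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:goods}]
Take the market for $\alpha=2$ and the constant $\delta$ of Lemma~\ref{lem:threshold}, so that $\eta$ and $\gamma$ are constants. Put $u_{ij}=1-d_{ij}$ and $\varepsilon=\gamma\eta/100$, and let $\mx$ be as in the theorem. By Proposition~\ref{prop:main}, it suffices to show that $\mx$ is $2$-envy-free and $(1+\gamma)$-Pareto efficient for $d$.

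In any allocation, some worker holds at least $\eta/4$ of heavy chores, as in the proof of Lemma~\ref{lem:envy}. Her envy is at most $\varepsilon$, so every bundle contains at least $\eta/8$ of heavy chores. Hence $d_i(\mx_k)\ge\eta/32\ge\varepsilon$ for all $i,k$, and
\[
d_i(\mx_i)\le d_i(\mx_k)+\varepsilon\le2\,d_i(\mx_k)\,.
\]
If some $\my$ had $(1+\gamma)d_i(\my_i)\le d_i(\mx_i)$ for all $i$, then every agent would gain at least $\frac{\gamma}{1+\gamma}\cdot\frac{\eta}{32}>\varepsilon$ in utility. This is excluded by the choice of $\mx$.
\end{proof}

\begin{remark}\label{rem:positive}
Zero disutilities are not essential. Add $\zeta=\gamma\tau/10$ to all disutilities, and let $\mx$ be $(\alpha/2)$-envy-free and $(1+\gamma/2)$-Pareto efficient in the new market. Some worker holds at least $\eta/4$ of heavy chores, so every bundle contains at least $\eta/(2\alpha)-\zeta\ge2\tau$ of them. Thus $d_i(\mx_k)\ge\tau/2\ge\zeta$ for all $i,k$, and $\mx$ is $\alpha$-envy-free for $d$. If some $\my$ had $(1+\gamma)d_i(\my_i)\le d_i(\mx_i)$ for all $i$, then
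\[
(1+\gamma/2)\big(d_i(\my_i)+\zeta\big)\le d_i(\mx_i)-\gamma\tau/8+2\zeta<d_i(\mx_i)+\zeta
\]
for all $i$, a contradiction. So $\mx$ is $(1+\gamma)$-Pareto efficient for $d$. Theorems~\ref{thm:hard} and~\ref{thm:pcp} therefore hold for positive disutilities, with a smaller constant $c$.
\end{remark}

\begin{thebibliography}{DFHM26}

\bibitem[BCM22]{BCM22}
S.~Boodaghians, B.~R. Chaudhury, and R.~Mehta.
Polynomial time algorithms to find an approximate competitive equilibrium for chores.
In \emph{SODA}, 2022.

\bibitem[BLXZ26]{BLXZ26}
M.~Braverman, J.~Liu, E.~Xue, and C.~Zhou.
Hardness of approximate Hylland--Zeckhauser equilibria.
arXiv:2606.00951, 2026.

\bibitem[BM01]{BM01}
A.~Bogomolnaia and H.~Moulin.
A new solution to the random assignment problem.
\emph{Journal of Economic Theory}, 100(2):295--328, 2001.

\bibitem[BMSY16]{BMSY16}
A.~Bogomolnaia, H.~Moulin, F.~Sandomirskiy, and E.~Yanovskaya.
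Dividing goods or bads under additive utilities.
arXiv:1608.01540, 2016.

\bibitem[BPR16]{BPR16}
Y.~Babichenko, C.~Papadimitriou, and A.~Rubinstein.
Can almost everybody be almost happy?
In \emph{ITCS}, 2016.

\bibitem[CCPY22]{CCPY22}
T.~Chen, X.~Chen, B.~Peng, and M.~Yannakakis.
Computational hardness of the Hylland--Zeckhauser scheme.
In \emph{SODA}, 2022.

\bibitem[CHR24]{CHR24}
I.~Caragiannis, K.~A. Hansen, and N.~Rathi.
On the complexity of Pareto-optimal and envy-free lotteries.
In \emph{AAMAS}, 2024.

\bibitem[DFHM24]{DFHM24}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Pure-Circuit: Tight inapproximability for PPAD.
\emph{Journal of the ACM}, 71(5), 2024.

\bibitem[DFHM26]{DFHM26}
A.~Deligkas, J.~Fearnley, A.~Hollender, and T.~Melissourgos.
Fisher markets with approximately optimal bundles and the need for a PCP theorem for PPAD.
arXiv:2604.27276, 2026.

\bibitem[FSZ18]{FSZ18}
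S.~Fujishige, Y.~Sano, and P.~Zhan.
The random assignment problem with submodular constraints on goods.
\emph{ACM Transactions on Economics and Computation}, 6(1), 2018.

\bibitem[GLS88]{GLS88}
M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver.
\emph{Geometric Algorithms and Combinatorial Optimization}.
Springer, 1988.

\bibitem[GTV25a]{GTVa25}
J.~Garg, T.~Tr\"obst, and V.~V. Vazirani.
Matching markets with chores.
In \emph{AAMAS}, 2025. arXiv:2412.17134.

\bibitem[GTV25b]{GTVe25}
J.~Garg, Y.~Tao, and L.~A. V\'egh.
Tight efficiency bounds for the probabilistic serial and related mechanisms.
arXiv:2507.03359, 2025.

\bibitem[HZ79]{HZ79}
A.~Hylland and R.~Zeckhauser.
The efficient allocation of individuals to positions.
\emph{Journal of Political Economy}, 87(2):293--314, 1979.

\bibitem[ILWM17]{ILWM17}
N.~Immorlica, B.~Lucier, G.~Weyl, and J.~Mollner.
Approximate efficiency in matching markets.
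In \emph{WINE}, 2017.

\bibitem[KS75]{KS75}
E.~Kalai and M.~Smorodinsky.
Other solutions to Nash's bargaining problem.
\emph{Econometrica}, 43(3):513--518, 1975.

\bibitem[KS06]{KS06}
A.-K. Katta and J.~Sethuraman.
A solution to the random assignment problem on the full preference domain.
\emph{Journal of Economic Theory}, 131(1):231--250, 2006.

\bibitem[LTY26]{LTY26}
Z.~Liu, Y.~Tao, and Y.~Yan.
Settling the complexity of Hylland--Zeckhauser equilibria.
arXiv:2606.06317, 2026.

\bibitem[Ope26]{Ope26}
OpenAI.
The PCP-for-PPAD conjecture: a quasilinear reduction.
Preprint, \url{github.com/openai/math}, September 2026.

\bibitem[PP21]{PP21}
C.~Papadimitriou and B.~Peng.
Public goods games in directed networks.
In \emph{EC}, 2021.

\bibitem[PS78]{PS78}
E.~A. Pazner and D.~Schmeidler.
Egalitarian equivalent allocations: A new concept of economic equity.
\emph{Quarterly Journal of Economics}, 92(4):671--687, 1978.

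\bibitem[PSTV26]{PSTV26}
I.~Panageas, A.~Shein, S.~Taherijam, and V.~V. Vazirani.
Exploring the tractability frontier of Hylland--Zeckhauser models.
arXiv:2610.35848, 2026.

\bibitem[TV24]{TV24}
T.~Tr\"obst and V.~V. Vazirani.
Cardinal-utility matching markets: The quest for envy-freeness, Pareto-optimality, and efficient computability.
In \emph{EC}, 2024. arXiv:2402.08851.

\end{thebibliography}

\appendix
\section{The last phase of the eating algorithm with ties}\label{sec:eps}
This appendix recalls the algorithm of~\cite{KS06} and checks the two properties that we use.

\begin{proof}[Proof of Lemma~\ref{lem:eps}]
We maintain the set $B$ of unassigned chores, initially $\items$, and the amount $\ell_i$ assigned to agent $i$ so far, initially $0$. For $S\subseteq\agents$, let $\ell(S)=\sum_{i\in S}\ell_i$, and let $\Gamma(S)$ be the set of chores that minimize $d_{ij}$ over $j\in B$ for some $i\in S$. In each round, compute
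\[
\lambda=\min_{\emptyset\ne S\subseteq\agents}\frac{|\Gamma(S)|+\ell(S)}{|S|}
\]
and a minimizer $S$, by a parametric flow computation. Since $|B|+\ell(\agents)=n$, we have $\lambda\le1$. If $\lambda=1$, we choose $S=\agents$, and this is the last round.

We show below that $\lambda$ never decreases, which implies $\lambda\ge\ell_i$ for all $i$. By Hall's theorem, we can then give every $i\in S$ a further amount $\lambda-\ell_i$ of her best chores in $B$. This uses up $\Gamma(S)$ exactly. Unless the round is the last one, we remove $\Gamma(S)$ from $B$ and continue.

To see that $\lambda$ does not decrease, let $\Gamma'$ and $\ell'$ refer to the next round, and let $T\subseteq\agents$. We have $\Gamma'(T)\supseteq\Gamma(S\cup T)\setminus\Gamma(S)$. Therefore
\[
|\Gamma'(T)|\ge\big(\lambda|S\cup T|-\ell(S\cup T)\big)-\big(\lambda|S|-\ell(S)\big)=\lambda|T\setminus S|-\ell(T\setminus S)=\lambda|T|-\ell'(T)\,.
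\]

Every round removes a chore, so there are at most $n$ rounds, and all numbers have polynomial length. Until the last round, every $\ell_i$ is below $1$. Hence $B$ stays nonempty, and every agent receives a positive amount of her best chores in the final set $B$. Whenever an agent receives chores in an earlier round, all her best available chores are removed. Those chores are thus strictly better for her than every chore in the final $B$. This proves (i) and (ii).
\end{proof}

\end{document}
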